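\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\LARGE\bf A direct proof of the lower bounds on field concentrations in
heterogeneous media}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lipton showed that, in the fine scale limit, the $L^p$ norm of the gradient field
in a composite is at least the $L^p$ norm of the two-scale corrector field. We give
a short, self-contained proof under the same hypotheses, both for the whole
composite and for each phase. One energy inequality compares the solution with an
explicit trial field in $L^2$. Truncation of the integrand then gives the bound for
all $1\leq p<\infty$. The proof uses no homogenization theorem, no compactness, no
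perturbation of the coefficients and no $L^p$ duality.
\end{abstract}

\section{Introduction}

A composite can fail under a moderate load, because the field near a grain or an
inclusion may be far larger than its average. Lipton \cite{lipton} quantified this
effect by bounding the $L^p$ norm of the actual field from below in terms of the
homogenized solution and the cell problems. This paper derives his bounds directly
from the equations.

Let $\Omega\subset{\bf R}^n$, $n\geq2$, be a bounded domain, let $Q=(0,1)^n$, and
let $\eps$ tend to zero through the values $1/k$. Functions of $y$ are always
$Q$-periodic, and we write
\[
\psi^\eps(x)=\psi(x,x/\eps).
\]
The space $L^r[\Omega;C_{per}(Q)]$ consists of the measurable maps from $\Omega$
into the continuous periodic functions for which $\sup_y|\psi(\cdot,y)|$ lies in
$L^r(\Omega)$.

The conductivity is a measurable matrix field $A(x,y)$ with
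\begin{equation}
A\eta\cdot\eta\geq\alpha|\eta|^2,\qquad |A\eta|\leq\beta|\eta|
\qquad(\eta\in{\bf R}^n),
\label{elliptic}
\end{equation}
where $0<\alpha\leq\beta$. We assume that $A^\eps$ is measurable and that
\begin{equation}
\int_\Omega|A_{ij}^\eps|^2\,dx\to\int_\Omega\!\int_Q|A_{ij}|^2\,dy\,dx,\qquad
\int_\Omega A_{ij}^\eps\psi^\eps\,dx\to\int_\Omega\!\int_QA_{ij}\psi\,dy\,dx
\label{admissible}
\end{equation}
for all $\psi\in L^2[\Omega;C_{per}(Q)]$. For symmetric $A$ these are the
hypotheses of \cite{lipton}. Symmetry will not be needed.

The basic example is a piecewise periodic composite of $N$ phases with constant
conductivities $A^1,\dots,A^N$. Here $\Omega$ is divided into finitely many
measurable sets $\Omega_\ell$. Within $\Omega_\ell$, phase $i$ fills a measurable
part of the cell with indicator function $\chi^i_\ell$, so that
\begin{equation}
A(x,y)=\sum_{i=1}^NA^i\chi_i(x,y),\qquad
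\chi_i(x,y)=\sum_\ell\chi_{\Omega_\ell}(x)\,\chi^i_\ell(y).
\label{phases}
\end{equation}

Split the boundary as $\partial\Omega_D\cup\partial\Omega_N$, and take
$f\in L^2(\Omega)$ and $g\in L^2(\partial\Omega_N)$. The temperature $u_\eps$ is
the weak solution of
\begin{equation}
-\dv(A^\eps\nabla u_\eps)=f\ \text{ in }\Omega,\quad
u_\eps=0\ \text{ on }\partial\Omega_D,\quad
{\bf n}\cdot A^\eps\nabla u_\eps=g\ \text{ on }\partial\Omega_N.
\label{bvp}
\end{equation}
Let $w^j(x,\cdot)$ be the periodic solution, with mean zero, of the cell problem
\begin{equation}
\dv_y\big(A(x,y)(e^j+\nabla_yw^j(x,y))\big)=0.
\label{cell}
\end{equation}
The corrector matrix $P(x,y)$ has columns $e^j+\nabla_yw^j$, and the effective
conductivity is $A^E(x)=\int_QAP\,dy$. The homogenized temperature $u^H$ solves
(\ref{bvp}) with $A^E$ in place of $A^\eps$.

In the following statements $D$ is any measurable subset of $\Omega$, and infinite
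values are allowed. For $p\geq2$ they are Theorems 1.2 and 1.3 of \cite{lipton},
where the inner integrals appear as the $p$th powers of the field concentration
functions $f_p$ and $f_p^i$.

\begin{Theorem}[Lower Bounds on Field Concentrations]\label{main}
For $1\leq p<\infty$,
\begin{equation}
\left(\int_D\!\int_Q|P(x,y)\nabla u^H(x)|^p\,dy\,dx\right)^{1/p}
\leq\liminf_{\eps\to0}\|\nabla u_\eps\|_{L^p(D)}.
\end{equation}
\end{Theorem}

\begin{Theorem}[Lower Bounds in Each Phase]\label{mainphase}
If $A$ has the form (\ref{phases}), then for $1\leq p<\infty$ and $i=1,\dots,N$,
\begin{equation}
\left(\int_D\!\int_Q\chi_i(x,y)|P(x,y)\nabla u^H(x)|^p\,dy\,dx\right)^{1/p}
\leq\liminf_{\eps\to0}\|\chi_i^\eps\nabla u_\eps\|_{L^p(D)}.
\end{equation}
\end{Theorem}

It is natural to try to compare $\nabla u_\eps$ with $P(x,x/\eps)\nabla u^H(x)$.
As noted in \cite{lipton}, the coefficients are too rough for the corrector theorem
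\cite[Theorem 2.6]{allaire} that would justify this. We never form that field. It
is enough to treat the integrands $\min\{|\eta|^p,M\}$, and these are Lipschitz, so
a small $L^2$ error is harmless whatever the value of $p$. We may therefore smooth
the potentials of the cell field and of the cell flux before setting $y=x/\eps$.
Coercivity controls the resulting error. Section 2 carries this out. Section 3 uses
the same computation to find the exact gap in the bounds.

We close with the relation to earlier work. The proof in \cite{lipton} perturbs the
conductivity and applies the two-scale homogenization theorem to both the original
and the perturbed problem. It identifies the two-scale limit of $|\nabla u_\eps|^2$
from the first order terms and concludes by duality. Bounds of the same kind are
derived from strong corrector results in \cite{jimenez} for power law materials,
and in \cite{mengesha} for $L^\infty$ norms.

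The shortest other route that we know combines two standard results: the two-scale
convergence of $\nabla u_\eps$ to $P\nabla u^H$ \cite{nguetseng,allaire}, and the
lower semicontinuity of norms under that convergence \cite{lnw,visintin}. It can
also be phrased through unfolding \cite{cdg}. Its brevity comes from quoting the
first result. The proof of that result needs the two-scale compactness theorem, the
structure theorem for limits of gradients, a passage to the limit in the equation,
and uniqueness for the limit system. Here the inequality (\ref{energy}) replaces
that chain, and monotone convergence replaces the semicontinuity theorem. The only
fact about oscillations that we quote is that a rescaled bounded periodic function
converges weak-$*$ to its mean.

The individual devices are classical, and our contribution is their arrangement
into a direct proof. Estimating an error by means of a trial potential and an
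equilibrated trial flux is due to Prager and Synge \cite{prager}. Estimates of this
type are applied to homogenization in \cite{repin}. The skew-symmetric flux
potential is standard \cite{jko,shen}. Smooth substitutes for the corrector occur
in \cite{allaire}, and approximate flux potentials in \cite{dang}. The conclusion
of Lemma \ref{approx} below is a form of the strong two-scale convergence of
gradients, which is obtained by compactness in \cite{cdg}. No result from these
papers is assumed.

\section{Derivation of the lower bounds}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ or of $L^2(\Omega\times Q)$,
according to the argument. Matrices carry the Frobenius norm. Define the cell field,
the cell flux and the mean flux by
\[
E=P\nabla u^H=\nabla u^H+\nabla_yu_1,\qquad J=AE,\qquad
J_0=\int_QJ\,dy=A^E\nabla u^H,
\]
where $u_1=\sum_jw^j\partial_ju^H$. Testing (\ref{cell}) with $w^j$ gives
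$\|\nabla_yw^j(x,\cdot)\|_{L^2(Q)}\leq\beta/\alpha$. Hence
$u_1\in L^2[\Omega;H^1_{per}(Q)]$, and $E$ and $J$ are square integrable.

Both $u_\eps$ and $u^H$ lie in $V$, the $H^1(\Omega)$ closure of the smooth
functions vanishing on $\partial\Omega_D$. Their weak formulations have the same
right hand side, so
\begin{equation}
\int_\Omega A^\eps\nabla u_\eps\cdot\nabla z\,dx=\int_\Omega J_0\cdot\nabla z\,dx
\qquad\text{for all }z\in V.
\label{weak}
\end{equation}

We use the mean value property of periodic functions in the following form: for
bounded measurable $b(y)$ and for $\psi\in L^1[\Omega;C_{per}(Q)]$,
\begin{equation}
\int_\Omega b^\eps\psi^\eps\,dx\to\int_\Omega\!\int_Qb\,\psi\,dy\,dx.
\label{mean}
\end{equation}
When $\psi=a(x)c(y)$ this is the weak-$*$ convergence of $(bc)^\eps$ to its mean.
The general case follows because such products span a dense subspace and both sides
are bounded by $\|b\|_\infty\int_\Omega\sup_y|\psi|\,dx$. In particular, the
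coefficients (\ref{phases}) satisfy (\ref{admissible}).

Let $X$ be the space of vector fields with components in $L^2[\Omega;C_{per}(Q)]$.
We need two lemmas. The first only puts hypothesis (\ref{admissible}) into a
convenient form.

\begin{Lemma}[Averaging Lemma]\label{average}
If $\Phi,\Sigma\in X$, then
$\|\Sigma^\eps-A^\eps\Phi^\eps\|\to\|\Sigma-A\Phi\|$.
\end{Lemma}

\begin{Lemma}[Comparison Lemma]\label{approx}
For every $\delta>0$ there is $\Phi\in X$ with
\[
\|E-\Phi\|\leq\delta\qquad\text{and}\qquad
\limsup_{\eps\to0}\|\nabla u_\eps-\Phi^\eps\|\leq\delta.
\]
\end{Lemma}

We deduce the theorems first and then prove the lemmas.

\medskip\noindent
{\bf Proof of Theorems \ref{main} and \ref{mainphase}.}
Take $\chi=1$ for the first theorem and $\chi=\chi_i$ for the second. Fix $M>0$.
The function $h_M(\eta)=\min\{|\eta|^p,M\}$ is bounded and has a Lipschitz constant
$L$. With $\Phi$ as in Lemma \ref{approx}, the function $\chi_D\,\chi\,h_M(\Phi)$
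is a finite sum of products $b\,\psi$ of the kind in (\ref{mean}). Thus
\[
\int_D\chi^\eps h_M(\Phi^\eps)\,dx\to\int_D\!\int_Q\chi\,h_M(\Phi)\,dy\,dx.
\]
Replace $\Phi^\eps$ by $\nabla u_\eps$ on the left and $\Phi$ by $E$ on the right.
In the limit, each side changes by at most $L|\Omega|^{1/2}\delta$. Since $\delta$
is arbitrary,
\begin{equation}
\lim_{\eps\to0}\int_D\chi^\eps h_M(\nabla u_\eps)\,dx
=\int_D\!\int_Q\chi\,h_M(E)\,dy\,dx.
\label{truncated}
\end{equation}
The left side is at most $\liminf_{\eps\to0}\int_D\chi^\eps|\nabla u_\eps|^p\,dx$.
As $M\to\infty$ the right side increases to $\int_D\int_Q\chi|E|^p\,dy\,dx$. Taking
$p$th roots gives both theorems. \qed

\medskip\noindent
{\bf Proof of Lemma \ref{average}.}
Let $s(x)=\sup_y|\Phi(x,y)|$. Setting $\Phi=0$ where $s>R$ changes each norm by at
most $\beta\|s\chi_{\{s>R\}}\|$, which is independent of $\eps$ and tends to zero
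as $R\to\infty$. So we may assume $|\Phi|\leq R$.

Let $B$ be a matrix field with columns in $X$. By (\ref{mean}), the lemma holds
with $B$ in place of $A$. Exchanging $B$ for $A$ changes the two norms by at most
$R\|A^\eps-B^\eps\|$ and $R\|A-B\|$. Expanding the square and using
(\ref{admissible}) and (\ref{mean}) gives $\|A^\eps-B^\eps\|\to\|A-B\|$. The lemma
follows, because $\|A-B\|$ can be made arbitrarily small. \qed

\medskip\noindent
{\bf Proof of Lemma \ref{approx}.}
We first write the flux, like the field, in terms of a potential. Expand
$J=\sum_{m\in{\bf Z}^n}J_m(x)e^{2\pi{\rm i}m\cdot y}$. The cell problem
(\ref{cell}) gives $m\cdot J_m=0$. Taking divergences of matrices row by row, we
therefore have
\[
J=J_0+\dv_yS,\qquad
S=\sum_{m\neq0}\frac{J_m\otimes m-m\otimes J_m}{2\pi{\rm i}\,|m|^2}\,
e^{2\pi{\rm i}m\cdot y}.
\]
The matrix $S$ is real and skew-symmetric. By Parseval's identity its entries lie
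in $L^2[\Omega;H^1_{per}(Q)]$.

Now take a scalar $\varphi(x,y)$ and a skew-symmetric matrix $K(x,y)$, both smooth
and both vanishing for $x$ outside a compact subset of $\Omega$. The fields
\[
\Phi=\nabla u^H+\nabla_y\varphi,\qquad\Sigma=J_0+\dv_yK
\]
belong to $X$. Define a trial temperature and a trial flux by
\[
v=u^H+\eps\varphi^\eps\in V,\qquad\tau=J_0+\eps\dv(K^\eps).
\]
By the chain rule, $\nabla v=\Phi^\eps+O(\eps)$ and $\tau=\Sigma^\eps+O(\eps)$
uniformly in $\Omega$. The field $\dv(K^\eps)$ is smooth and compactly supported,
and it is divergence free because $K$ is skew-symmetric. Hence (\ref{weak}) remains
true with $\tau$ in place of $J_0$. The choice $z=u_\eps-v$ yields
\begin{equation}
\alpha\|\nabla z\|^2\leq\int_\Omega A^\eps\nabla z\cdot\nabla z\,dx
=\int_\Omega(\tau-A^\eps\nabla v)\cdot\nabla z\,dx
\leq\|\tau-A^\eps\nabla v\|\,\|\nabla z\|.
\label{energy}
\end{equation}
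Thus $\alpha\|\nabla u_\eps-\Phi^\eps\|\leq\|\Sigma^\eps-A^\eps\Phi^\eps\|+O(\eps)$.
By Lemma \ref{average} and the identity $J=AE$,
\[
\alpha\limsup_{\eps\to0}\|\nabla u_\eps-\Phi^\eps\|\leq\|\Sigma-A\Phi\|
\leq\|\Sigma-J\|+\beta\|E-\Phi\|.
\]

It remains to make $\|\Sigma-J\|=\|\dv_y(K-S)\|$ and
$\|E-\Phi\|=\|\nabla_y(u_1-\varphi)\|$ small. This is possible because smooth
functions with compact support in $x$ are dense in $L^2[\Omega;H^1_{per}(Q)]$: cut
off the Fourier series in $y$, and approximate the finitely many remaining
coefficients by functions in $C_c^\infty(\Omega)$. Apply this to $u_1$ to obtain
$\varphi$, and to the entries of $S$ above the diagonal to obtain $K$. \qed

\section{Optimality of the lower bounds}

The only loss in the proof occurs when $|\eta|^p$ is replaced by $h_M(\eta)$, and
it can be computed. As before, let $\chi$ be $1$ or $\chi_i$. Insert
$|\eta|^p=h_M(\eta)+(|\eta|^p-M)_+$, apply (\ref{truncated}) to the first term, and
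let $M\to\infty$. Both terms are monotone in $M$, so in $[0,\infty]$ we obtain
\begin{equation}
\begin{split}
\liminf_{\eps\to0}\int_D\chi^\eps|\nabla u_\eps|^p\,dx
={}&\int_D\!\int_Q\chi\,|P\nabla u^H|^p\,dy\,dx\\
&+\lim_{M\to\infty}\liminf_{\eps\to0}
\int_D\chi^\eps\big(|\nabla u_\eps|^p-M\big)_+\,dx.
\end{split}
\label{gap}
\end{equation}
A finite lower bound is therefore attained exactly when the last term vanishes.

Suppose in particular that $\nabla u_\eps$ is bounded in $L^q(D)$ for some finite
$q>p$. Since $(|\eta|^p-M)_+\leq M^{1-q/p}|\eta|^q$, the last integral in
(\ref{gap}) tends to zero uniformly in $\eps$. Theorems \ref{main} and
\ref{mainphase} then hold with equality, and with limits in place of lower limits.
In \cite[Section 4]{lipton}, equality in Theorem \ref{main} is deduced from such an
$L^q$ bound for H\"older continuous periodic coefficients, by means of corrector
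theory and Young measures.

The homogenized Chebyshev inequality \cite[Theorem 1.4]{lipton} also follows from
(\ref{truncated}). For $t>0$ take $M=t^p$. Then $h_M(\eta)=t^p$ when $|\eta|>t$,
and so
\[
\limsup_{\eps\to0}\big|\{x\in D:\chi^\eps|\nabla u_\eps|>t\}\big|
\leq t^{-p}\int_D\!\int_Q\chi\,|P\nabla u^H|^p\,dy\,dx.
\]

\end{document}
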